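\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Inj}{\operatorname{InjRad}}

\title[A short proof of large-scale quantum mixing]{A Short Proof of Quantum Mixing for Benjamini--Schramm Convergent Hyperbolic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hippi's large-scale quantum mixing theorem for compact hyperbolic surfaces, in its deterministic, Weil--Petersson and quantitative forms. The same estimate yields the quantum ergodicity theorem of Le Masson and Sahlsten. The argument needs no propagator, no estimate on intersections of hyperbolic balls, and no ergodic or mixing theorem. We express the squared matrix elements between two narrow spectral windows through the pointwise product of two radial kernels, and we bound this product by the Harish-Chandra function.
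\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\{\psi_j\}$ be an orthonormal basis of Laplace eigenfunctions on a compact manifold, and let $a$ be an observable. A basic question in quantum chaos is how large the matrix elements $\langle\psi_j,a\psi_k\rangle$ are. When the geodesic flow is ergodic, most diagonal elements approach the mean of $a$ at high energy, by the theorem of Shnirelman, Zelditch and Colin de Verdi\`ere \cite{Shn74,Zel87,CdV85}. Zelditch \cite{Zel90,Zel96} studied the off-diagonal elements. He showed that under weak mixing they carry little mass near any prescribed frequency difference. This property is called quantum mixing.

In the large-scale regime the energy window is fixed and the space grows. Quantum ergodicity in this regime is due to Anantharaman and Le Masson \cite{AL15} for regular graphs, and to Le Masson and Sahlsten \cite{LS17,LS24} for hyperbolic surfaces. Hippi \cite{Hip25} proved quantum mixing for hyperbolic surfaces. His theorem was then extended to Schr\"odinger operators by Hippi, Lequen, Mikkelsen, Sahlsten and Uebersch\"ar \cite{HLMSU26}.

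These proofs for surfaces follow a scheme that goes back to Brooks, Le Masson and Lindenstrauss \cite{BLL16}. One places the observable between two propagators, averages in time, and estimates a Hilbert--Schmidt norm. This requires control of the overlap of two propagated balls, and then a dynamical theorem. Le Masson and Sahlsten use ball averages and Nevo's ergodic theorem. Hippi uses the singular wave kernel, a three-case estimate for a weighted intersection of balls, and the mixing bounds of Ratner and Matheus \cite{Rat87,Mat13}. The wave kernel estimates are used again in \cite{HLMSU26}. Intersection volumes are also the main difficulty in the higher rank theorem of Brumley, Marshall, Matz and Peterson \cite{BMMP26}.

The closest precedents for our argument come from two other settings. Bordenave, Letrouit and Sabri \cite{BLS26} prove quantum mixing on Schreier graphs by passing to narrow spectral windows, which appear already in \cite{AL15}, and applying trace identities. To treat all bounded observables they assume strong convergence, the rapid decay property and a fourth moment bound on the resolvent. For holomorphic forms of fixed weight, Qiu \cite{Qiu26} integrates the observable against the squared modulus of the Bergman kernel. He separates the identity term from the others and diagonalizes it with spherical functions. In that setting the identity term is an obstruction to quantum ergodicity.

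We combine narrow windows with the same kind of kernel identity. Our contribution is the observation that the identity term is then controlled by the product of the Plancherel masses of the two windows, using only the spectral gap and the classical integrability of the Harish-Chandra function \cite{HC58}. Both the intersection estimates and the dynamical theorem become unnecessary.

\subsection{Main theorems}

Throughout, a \emph{surface} is a compact connected hyperbolic surface $X=\Gamma\backslash\HH$, and $|X|$ is its area. We fix any orthonormal basis $\{\psi_j\}$ of $L^2(X)$ with $-\Delta\psi_j=\lambda_j\psi_j$ and $0=\lambda_0<\lambda_1\le\cdots$. We put
\[
\rho_j=\sqrt{\lambda_j-\tfrac14}\in[0,\infty)\cup i(0,\tfrac12],\qquad
N(X,I)=\#\{j:\rho_j\in I\},
\]
and $X(R)=\{x\in X:\Inj_X(x)\ge R\}$. The three theorems below contain Theorems 1.3, 1.4 and 1.5 of \cite{Hip25}, respectively.

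\begin{theorem}[Large-scale quantum ergodicity and quantum mixing]\label{thm:main}
Suppose that the surfaces $X_n$ satisfy
\begin{itemize}
\item[\textbf{(BSC)}] $|X_n\setminus X_n(R)|/|X_n|\to0$ for each $R>0$,
\item[\textbf{(EXP)}] $\inf_n\lambda_1(X_n)>0$,
\item[\textbf{(UND)}] $\inf_n\Inj_{X_n}>0$.
\end{itemize}
Fix a compact interval $I\subset[0,\infty)$ of positive length, and functions $a_n\in L^\infty(X_n)$ with $\sup_n\|a_n\|_\infty<\infty$. Writing $\psi_j,\rho_j$ for the eigendata of $X_n$, set
\[
S_n(\tau,\delta)=\frac1{N(X_n,I)}
\sum_{\substack{j\ne k:\ \rho_j,\rho_k\in I\\ |\rho_j-\rho_k-\tau|<\delta}}
|\langle\psi_j,a_n\psi_k\rangle|^2 .
\]
Then:
\begin{itemize}
\item[(i)] $\displaystyle\lim_{n\to\infty}\frac1{N(X_n,I)}\sum_{j:\rho_j\in I}
\Big|\langle\psi_j,a_n\psi_j\rangle-\frac1{|X_n|}\int_{X_n}a_n\Big|^2=0$.
\item[(ii)] Each $\epsilon>0$ admits a $\delta>0$ with $\limsup_nS_n(0,\delta)<\epsilon$.
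\item[(iii)] Each $\epsilon>0$ admits a $\delta>0$ with $\limsup_nS_n(\tau,\delta)<\epsilon$ for all $\tau\in\R$.
\end{itemize}
\end{theorem}

Part (i) is the theorem of \cite{LS17}; we reprove it along with the other two parts. Next, let $\mathbb P_g$ be the Weil--Petersson probability measure on the moduli space $\mathcal M_g$ of surfaces of genus $g$.

\begin{theorem}[Probabilistic version]\label{thm:random}
There are sets $\mathcal A_g\subset\mathcal M_g$ with $\mathbb P_g(\mathcal A_g)\to1$ such that every sequence $X_g\in\mathcal A_g$ satisfies \emph{(i)--(iii)} as $g\to\infty$, for all intervals $I$ and observables $(a_g)$ as in Theorem~\ref{thm:main}.
\end{theorem}

Both results follow from an inequality on a single surface. Define the nondecreasing function
\[
\beta(\lambda)=\begin{cases}1-\sqrt{1-4\lambda},&0\le\lambda\le\frac14,\\ 1,&\lambda>\frac14,\end{cases}
\]
and abbreviate $\beta=\beta(\lambda_1)\in(0,1]$.

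\begin{theorem}[Quantitative version]\label{thm:quant}
Let $X$ be a surface and let $a\in L^\infty(X)$ have mean zero. If $0<\delta\le M/2$, $T\delta=\pi/2$ and $\tau\in\R$, then
\[
\sum_{\substack{j,k:\ \rho_j,\rho_k\in[0,M]\\ |\rho_j-\rho_k-\tau|<\delta}}
|\langle\psi_j,a\psi_k\rangle|^2
\le 10^7\,\frac{M^4}{T}\left(\frac{\|a\|_2^2}{\beta^3}
+\|a\|_\infty^2\,|X\setminus X(2T)|\,\frac{e^{6T}}{\Inj_X}\right).
\]
\end{theorem}

\begin{remark}
The terms with $j=k$ are included in the sum. To recover \cite[Theorem 1.5]{Hip25}, take $M=\max I$. The assumption $\delta<\frac29\min I$ made there implies $\delta\le M/2$. Our right-hand side is at most the one stated there, because $\beta\le1$, $X(4T)\subset X(2T)$ and $10^7<5120000\pi^2$.
\end{remark}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:quant} use only the classical facts recalled in Section~\ref{sec:prelim}. Theorem~\ref{thm:random} also needs known estimates on the geometry of random surfaces, which we state as Theorem~\ref{thm:WP}.

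\subsection{Further discussions}

The spectral window in our statements may reach $\rho=0$, which is excluded in \cite{Hip25}. The reason is that we never divide by an oscillating time average.

The main estimate, Proposition~\ref{prop:geom}, uses spherical inversion and an integrability property of spherical functions. Both have counterparts on symmetric spaces of higher rank, so it is natural to ask whether the method reaches the root systems left open in \cite{BMMP26}. We do not pursue this here. On the other hand, we rely on radial kernels, and we make no claim about the Schr\"odinger operators of \cite{HLMSU26}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite[Chapters 1 and 7]{Iwa02} for the harmonic analysis in this section.

\subsection{Hyperbolic plane}

An open ball $B_r\subset\HH$ of radius $r$ has area $2\pi(\cosh r-1)$, which lies between $\pi r^2$ and $\pi e^r$. The operator $-\Delta_{\HH}$ is essentially self-adjoint on $C_c^\infty(\HH)$, and its spectrum is $[\frac14,\infty)$. The \emph{spherical functions} and the \emph{Plancherel measure} are
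\begin{equation}\label{eq:phi}
\phi_\rho(r)=\int_0^1(\cosh r-\sinh r\cos\pi v)^{-\frac12-i\rho}\,dv,
\qquad
d\mu(\rho)=\frac{\rho\tanh(\pi\rho)}{4\pi}\,d\rho\quad\text{on }\R .
\end{equation}
The function $\phi_0$ is the \emph{Harish-Chandra function}. We write $\mu(h)=\int_\R h\,d\mu$. The Selberg transform of a continuous compactly supported function $\kappa$ on $[0,\infty)$ is
\begin{equation}\label{eq:transform}
\widehat\kappa(\rho)=2\pi\int_0^\infty\kappa(r)\phi_\rho(r)\sinh r\,dr .
\end{equation}

Call $h$ \emph{$R$-admissible} if it is even, entire, nonnegative on $\R\cup i\R$, and satisfies
\[
|h(\rho)|\le C(1+|\rho|)^{-4}e^{R|\operatorname{Im}\rho|}
\]
for some constant $C$. For such $h$, the inversion formula \cite[\S1.8]{Iwa02} states that
\begin{equation}\label{eq:inversion}
\kappa(r)=\int_\R h(\rho)\phi_\rho(r)\,d\mu(\rho)
\end{equation}
is real and continuous, vanishes for $r\ge R$, and satisfies $\widehat\kappa=h$. The vanishing can be read off from the equivalent formula
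\[
\kappa(r)=-\frac1{\sqrt2\,\pi}\int_r^\infty\frac{g'(u)\,du}{\sqrt{\cosh u-\cosh r}},\qquad
g(u)=\frac1{2\pi}\int_\R h(\rho)e^{i\rho u}\,d\rho,
\]
since $g$ is supported in $[-R,R]$ by the Paley--Wiener theorem.

\subsection{Hyperbolic surfaces}

We identify functions on $X$ with $\Gamma$-invariant functions on $\HH$, and use the inner product $\langle f,g\rangle=\int_X\overline f g$. By Gauss--Bonnet, $|X|\ge4\pi$. The injectivity radii are
\[
\Inj_X(x)=\tfrac12\min_{\gamma\ne\mathrm{id}}d(x,\gamma x),\qquad \Inj_X=\min_x\Inj_X(x).
\]
The open ball $B_X(x,r)\subset X$ has area at most $|B_r|$, and it is a copy of $B_r$ when $r\le\Inj_X(x)$. The counting function $n_R(x,y)=\#\{\gamma\in\Gamma:d(x,\gamma y)<R\}$ satisfies, by unfolding,
\begin{equation}\label{eq:unfold}
\int_Xn_R(x,y)\,dy=|B_R|\le\pi e^R .
\end{equation}

For $\kappa$ continuous and compactly supported, put $\kappa^\Gamma(x,y)=\sum_{\gamma\in\Gamma}\kappa(d(x,\gamma y))$. By Selberg's theorem, the operator with this kernel multiplies $\psi_j$ by $\widehat\kappa(\rho_j)$. Equivalently,
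\begin{equation}\label{eq:expansion}
\kappa^\Gamma(x,y)=\sum_j\widehat\kappa(\rho_j)\,\psi_j(x)\overline{\psi_j(y)}
\qquad\text{in }L^2(X\times X).
\end{equation}

\section{Proof ideas}

Let $h_1,h_2$ be bump functions of width about $\delta$, with kernels $\kappa_1,\kappa_2$. Multiplying two copies of \eqref{eq:expansion} gives
\[
\sum_{j,k}h_1(\rho_j)h_2(\rho_k)|\langle\psi_j,a\psi_k\rangle|^2
=\iint\kappa_1^\Gamma\kappa_2^\Gamma\;\overline{a(x)}a(y)\,dx\,dy .
\]
The kernels are multiplied pointwise rather than convolved, so no intersection of balls appears. Where the injectivity radius is large we have $\kappa_1^\Gamma\kappa_2^\Gamma=(\kappa_1\kappa_2)^\Gamma$. Up to an error from the thin part, the right side is therefore the quadratic form of a single radial kernel, whose eigenvalues are given by \eqref{eq:transform}.

The inversion formula gives $|\kappa_i|\lesssim\delta\phi_0$, and the spectral gap gives $|\phi_{\rho_l}|\le\phi_0^\beta$ for $l\ge1$. So on functions of mean zero the quadratic form has norm
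\[
\lesssim\delta^2\int_0^\infty\phi_0(r)^{2+\beta}\sinh r\,dr\lesssim\delta^2\beta^{-3}.
\]
The strip $|\rho_j-\rho_k-\tau|<\delta$ is covered by $O(1/\delta)$ pairs of windows, which leaves a factor $\delta$. We construct the bumps in Section~\ref{sec:spec}, treat one pair of windows in Section~\ref{sec:geom}, and sum over the pairs in Section~\ref{sec:proofs}.

\section{Spectral data}\label{sec:spec}

We need an admissible majorant of a narrow window with small Plancherel mass.

\begin{proposition}[Spectral data]\label{prop:spec}
Let $0<\delta\le M/2$ and $T\delta=\pi/2$. For each $s\in[0,M]$ there is a $2T$-admissible function $h_s$ such that
\[
h_s\ge\tfrac17\ \text{ on }[s-2\delta,s+2\delta],\qquad
\mu(h_s)\le\frac{8\sqrt\pi\,M^{3/2}}{T}.
\]
\end{proposition}

As is customary with the pre-trace formula, we use a symmetrized Fej\'er kernel. Squaring it gives positivity at the imaginary spectral parameters as well.

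\begin{proof}
Put $S(x)=\sin(x)/x$ and
\[
h_s(\rho)=\Big(S\big(\tfrac T2(\rho-s)\big)^2+S\big(\tfrac T2(\rho+s)\big)^2\Big)^2 .
\]
This function is even and entire, and it has the required growth since $|S(z)|\le Ce^{|\operatorname{Im}z|}/(1+|z|)$. The two summands are nonnegative for $\rho\in\R$ and are complex conjugates for $\rho\in i\R$. Hence $h_s\ge0$ on both axes. If $\rho$ is real and $|\rho-s|\le2\delta$, then $\frac T2|\rho-s|\le\frac\pi2$, so $h_s(\rho)\ge(2/\pi)^4>\frac17$.

To bound the mass, use $(p+q)^2\le2p^2+2q^2$, the evenness of $\mu$, and $\rho\tanh(\pi\rho)\le\sqrt\pi\,|\rho|^{3/2}$. Substituting $\rho=s+2x/T$ gives
\[
\mu(h_s)\le4\int_\R S\big(\tfrac T2(\rho-s)\big)^4d\mu(\rho)
\le\frac{2}{\sqrt\pi\,T}\int_\R S(x)^4\,\Big|s+\frac{2x}T\Big|^{3/2}dx .
\]
Both $s$ and $2/T=4\delta/\pi$ lie in $[0,M]$, so $|s+2x/T|^{3/2}\le2M^{3/2}(1+x^2)$. Moreover $S(x)^4(1+x^2)\le2S(x)^2$ and $\int_\R S^2=\pi$. The last integral is thus at most $4\pi M^{3/2}$.
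\end{proof}

\section{Geometric data}\label{sec:geom}

For a surface $X$ and a bounded function $a$ on it, write
\[
E_R(a)=\frac{\|a\|_2^2}{\beta^3}+\|a\|_\infty^2\,|X\setminus X(R)|\,\frac{e^{3R}}{\Inj_X}.
\]

\begin{proposition}[Geometric data]\label{prop:geom}
If $a\in L^\infty(X)$ has mean zero and $h_1,h_2$ are $R$-admissible, then
\[
\sum_{j,k}h_1(\rho_j)h_2(\rho_k)\,|\langle\psi_j,a\psi_k\rangle|^2
\le1100\,\mu(h_1)\mu(h_2)\,E_R(a).
\]
\end{proposition}

The proof uses two elementary lemmas, one on spherical functions and one on orbit points. They are stated and proved after it.

\begin{proof}
Let $\kappa_1,\kappa_2$ be the kernels \eqref{eq:inversion} of $h_1,h_2$, and put $q=\kappa_1\kappa_2$ and $m=\mu(h_1)\mu(h_2)$. By \eqref{eq:inversion} and Lemma~\ref{lem:phi}(a),
\begin{equation}\label{eq:kappa}
|\kappa_i(r)|\le\mu(h_i)\,\phi_0(r)\le\mu(h_i).
\end{equation}
The form $(F,G)\mapsto\iint F(x,y)\overline{G(x,y)}\,\overline{a(x)}a(y)\,dx\,dy$ is bounded on $L^2(X\times X)$. Inserting the expansions \eqref{eq:expansion} of the real kernels $\kappa_1^\Gamma$ and $\kappa_2^\Gamma$, we get
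\begin{equation}\label{eq:trace}
\sum_{j,k}h_1(\rho_j)h_2(\rho_k)\,|\langle\psi_j,a\psi_k\rangle|^2
=\iint_{X\times X}\kappa_1^\Gamma(x,y)\kappa_2^\Gamma(x,y)\,\overline{a(x)}a(y)\,dx\,dy .
\end{equation}
Split the product of the two sums over $\Gamma$ as
\[
\kappa_1^\Gamma\kappa_2^\Gamma=q^\Gamma+D,\qquad
D(x,y)=\sum_{\gamma\ne\gamma'}\kappa_1(d(x,\gamma y))\,\kappa_2(d(x,\gamma'y)).
\]

\emph{The main term.} By \eqref{eq:expansion}, the contribution of $q^\Gamma$ to \eqref{eq:trace} is $\sum_l\widehat q(\rho_l)|\langle\psi_l,a\rangle|^2$. The term $l=0$ vanishes because $a$ has mean zero. For $l\ge1$, \eqref{eq:transform}, \eqref{eq:kappa} and Lemma~\ref{lem:phi}(b),(c) give
\[
|\widehat q(\rho_l)|\le2\pi m\int_0^\infty\phi_0(r)^{2+\beta}\sinh r\,dr\le\frac{1100\,m}{\beta^3}.
\]
So $q^\Gamma$ contributes at most $1100\,m\beta^{-3}\|a\|_2^2$.

\emph{The error term.} If $D(x,y)\ne0$, then $y$ is at distance less than $R$ from two distinct translates of $x$, and hence $\Inj_X(x)<R$. Thus $D(x,\cdot)=0$ for $x\in X(R)$. For $x\notin X(R)$, \eqref{eq:kappa} gives $|D|\le m\,n_R^2$. By Lemma~\ref{lem:count} and \eqref{eq:unfold},
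\[
\int_X|D(x,y)|\,dy\le11\pi m\Big(1+\frac1{\Inj_X}\Big)e^{2R}\le35\,m\,\frac{e^{3R}}{\Inj_X},
\]
where the last step uses $1+\Inj_X<1+R\le e^R$. So $D$ contributes at most
\[
35\,m\,\|a\|_\infty^2\,|X\setminus X(R)|\,\frac{e^{3R}}{\Inj_X}.
\]
Adding the two contributions proves the proposition.
\end{proof}

The first lemma is an explicit form of Harish-Chandra's estimates \cite{HC58} for the hyperbolic plane. Part (b) is the only place where the size of the spectral gap enters.

\begin{lemma}\label{lem:phi}
The following hold for $r\ge0$.
\begin{itemize}
\item[(a)] $|\phi_\rho(r)|\le\phi_0(r)\le\min\{1,(1+r)e^{-r/2}\}$ for all $\rho\in\R$.
\item[(b)] $|\phi_{\rho_l}(r)|\le\phi_0(r)^\beta$ for all $l\ge1$.
\item[(c)] $2\pi\int_0^\infty\phi_0(r)^{2+\beta}\sinh r\,dr\le1100\,\beta^{-3}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w(v)=\cosh r-\sinh r\cos\pi v$, so that $\phi_\rho(r)=\int_0^1w^{-1/2-i\rho}\,dv$.

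(a) The first inequality is the triangle inequality. By Cauchy--Schwarz, $\phi_0(r)^2\le\int_0^1w^{-1}dv=1$. Also
\[
w(v)=e^{-r}\cos^2\tfrac{\pi v}2+e^r\sin^2\tfrac{\pi v}2\ge\max\{e^{-r},e^rv^2\},
\]
and therefore $\phi_0(r)\le\int_0^{e^{-r}}e^{r/2}\,dv+\int_{e^{-r}}^1e^{-r/2}v^{-1}\,dv=(1+r)e^{-r/2}$.

(b) Put $b=\beta(\lambda_l)\in[\beta,1]$. Then $\operatorname{Re}(\frac12+i\rho_l)=b/2$. Jensen's inequality and $\phi_0\le1$ give
\[
|\phi_{\rho_l}(r)|\le\int_0^1(w^{-1/2})^b\,dv\le\phi_0(r)^b\le\phi_0(r)^\beta .
\]

(c) By (a), $\phi_0(r)^2\sinh r\le\frac12(1+r)^2$. Since $1+r\le2e^{r/4}$, we also have $\phi_0(r)^\beta\le2e^{-\beta r/4}$. The quantity in (c) is therefore at most
\[
2\pi\int_0^\infty(1+r)^2e^{-\beta r/4}\,dr
=2\pi\Big(\frac4\beta+\frac{32}{\beta^2}+\frac{128}{\beta^3}\Big)\le\frac{1100}{\beta^3}.\qedhere
\]
\end{proof}

The second lemma is a standard packing argument. We pack along a geodesic in order to lose only one power of the injectivity radius, as Theorem~\ref{thm:quant} requires.

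\begin{lemma}\label{lem:count}
For all $x,y\in X$ and $R>0$, we have $n_R(x,y)\le11\,(1+1/\Inj_X)\,e^R$.
\end{lemma}

\begin{proof}
Since $|B_1|<4\pi\le|X|$, the ball $B_X(y,1)$ is not all of $X$. Hence a minimizing geodesic of length $1$ starts at $y$. Cut it into $L=\lceil1/\Inj_X\rceil$ equal pieces. The open balls of radius $1/(2L)$ around their midpoints are embedded, disjoint and contained in $B_X(y,1)$. Thus $|B_X(y,1)|\ge\pi/(4L)$.

For $u\in B_X(y,1)$, the triangle inequality gives $n_R(x,y)\le n_{R+1}(x,u)$. Integrating over $u$ and applying \eqref{eq:unfold}, we obtain $n_R(x,y)\,\pi/(4L)\le\pi e^{R+1}$. The claim follows because $4e<11$.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

We start with the quantitative theorem, for which it remains to cover the strip by pairs of windows.

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Divide $[0,M]$ into $\lceil M/(2\delta)\rceil\le M/\delta$ intervals of equal length. For each midpoint $s$, let $s'$ be the point of $[0,M]$ nearest to $s-\tau$.

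Let $(j,k)$ be a pair occurring in the sum. Some midpoint $s$ satisfies $|\rho_j-s|\le\delta$. Since $\rho_k\in[0,M]$,
\[
|\rho_k-s'|\le|\rho_k-(s-\tau)|<2\delta .
\]
The functions of Proposition~\ref{prop:spec} therefore satisfy $h_s(\rho_j)h_{s'}(\rho_k)\ge1/49$. They are also nonnegative at every spectral parameter of $X$. By Proposition~\ref{prop:geom} with $R=2T$, the sum in the theorem is at most
\begin{align*}
49\sum_s\sum_{j,k}h_s(\rho_j)h_{s'}(\rho_k)\,|\langle\psi_j,a\psi_k\rangle|^2
&\le49\cdot\frac M\delta\cdot1100\cdot\frac{64\pi M^3}{T^2}\,E_{2T}(a)\\
&=6899200\,\frac{M^4}T\,E_{2T}(a).\qedhere
\end{align*}
\end{proof}

To pass to the limit we need a lower bound on $N(X,I)$. The large-scale Weyl law of \cite{LS17} would provide one, but the following standard quasimode argument is enough.

\begin{lemma}\label{lem:weyl}
For each compact interval $I\subset[0,\infty)$ of positive length there are $c,R_0>0$ such that $N(X,I)\ge c\,|X(R_0)|$ for every surface $X$.
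\end{lemma}

\begin{proof}
Write $\{\frac14+\rho^2:\rho\in I\}=[\lambda-\eta,\lambda+\eta]$. As $\lambda$ lies in the spectrum of $-\Delta_{\HH}$, there is $u\in C_c^\infty(\HH)$ with $\|(\Delta+\lambda)u\|_2<\eta\|u\|_2$. Say $u$ is supported in a ball of radius $R_0$.

Choose a maximal set $x_1,\dots,x_p\in X(R_0)$ of points at mutual distances at least $2R_0$. The balls $B_X(x_l,2R_0)$ cover $X(R_0)$, so $p\ge|X(R_0)|/|B_{2R_0}|$. The balls $B_X(x_l,R_0)$ are embedded and disjoint, and we place a copy of $u$ in each. These copies span a $p$-dimensional space in which every $f\ne0$ satisfies $\|(\Delta+\lambda)f\|_2<\eta\|f\|_2$. No such $f$ can be orthogonal to all $\psi_j$ with $|\lambda_j-\lambda|\le\eta$. Hence $N(X,I)\ge p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use only \textbf{(EXP)} and the following consequence of \textbf{(BSC)} and \textbf{(UND)}:
\begin{equation}\label{eq:star}
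\lim_{n\to\infty}\frac{|X_n\setminus X_n(R)|}{|X_n|\,\Inj_{X_n}}=0\qquad\text{for each }R>0 .
\end{equation}
Condition \eqref{eq:star} itself implies \textbf{(BSC)}, because $\Inj_{X_n}<R$ whenever $X_n\setminus X_n(R)$ is nonempty. By Lemma~\ref{lem:weyl}, $N(X_n,I)\ge\frac c2|X_n|$ for large $n$.

Put $M=\max I$, $A=\sup_n\|a_n\|_\infty$ and $\beta_{\min}=\inf_n\beta(\lambda_1(X_n))>0$. Let $b_n$ be $a_n$ minus its mean, so that $\|b_n\|_\infty\le2A$ and $\|b_n\|_2^2\le4A^2|X_n|$. Fix $0<\delta\le M/2$ and apply Theorem~\ref{thm:quant} to $b_n$. By \eqref{eq:star}, the term coming from the thin part is $o(|X_n|)$. Therefore
\begin{equation}\label{eq:limit}
\limsup_{n\to\infty}\ \sup_{\tau\in\R}\ \frac1{N(X_n,I)}
\sum_{\substack{j,k:\ \rho_j,\rho_k\in I\\ |\rho_j-\rho_k-\tau|<\delta}}
|\langle\psi_j,b_n\psi_k\rangle|^2\le C\delta,
\end{equation}
where $C$ depends only on $I$, $A$ and $\beta_{\min}$.

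For $j\ne k$ we have $\langle\psi_j,b_n\psi_k\rangle=\langle\psi_j,a_n\psi_k\rangle$. So (ii) and (iii) follow from \eqref{eq:limit} on choosing $\delta$ with $C\delta<\epsilon$. For (i), take $\tau=0$, keep only the terms with $j=k$, and let $\delta\to0$.
\end{proof}

For random surfaces we quote the following estimates. Parts (a) and (b) are from Monk \cite[Corollary 3]{Mon22}. Part (c) follows from Mirzakhani's bound on the Cheeger constant \cite{Mir13} and Cheeger's inequality.

\begin{theorem}[Mirzakhani, Monk]\label{thm:WP}
There are absolute constants $c_0,C_0>0$ and sets $\mathcal A_g\subset\mathcal M_g$ with $\mathbb P_g(\mathcal A_g)\to1$ such that, for large $g$, every $X\in\mathcal A_g$ satisfies
\begin{itemize}
\item[(a)] $\Inj_X\ge g^{-1/24}(\log g)^{9/16}$,
\item[(b)] $|X\setminus X(\frac16\log g)|\le C_0\,g^{-1/3}|X|$,
\item[(c)] $\lambda_1(X)\ge c_0$.
\end{itemize}
\end{theorem}

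\begin{proof}[Proof of Theorem~\ref{thm:random}]
Take the sets $\mathcal A_g$ of Theorem~\ref{thm:WP} and any sequence $X_g\in\mathcal A_g$. Part (c) gives \textbf{(EXP)} for large $g$. For fixed $R$ and large $g$, parts (a) and (b) bound the ratio in \eqref{eq:star} by $C_0\,g^{-1/3+1/24}$, which tends to zero. These are the only two properties used in the proof of Theorem~\ref{thm:main}, so (i)--(iii) hold.
\end{proof}

\end{document}
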